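\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\spt}[1]{\widehat{\otimes}_{\pi,s,#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\avg}{\frac1k\sum_{j=1}^k}

\title[Almost squareness in symmetric tensor products]{Almost squareness in projective symmetric tensor products: every set of degrees occurs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every set $S\subseteq\N$ we construct a real Banach space whose $N$-fold projective symmetric tensor product is almost square if $N\in S$, and is not even locally almost square if $N\notin S$. Thus almost squareness passes neither from a space to its symmetric tensor products, nor back, nor from one degree to another. This answers a question of Becerra Guerrero, L\'opez-P\'erez and Rueda Zoca in every degree. We also find an isomorphic obstruction, which holds for $p$-convex Banach lattices with $p>N\geq2$ and for no $p<N$. It shows that no equivalent norm on $c_0$, or on any $\mathcal L_\infty$-space, has a locally almost square symmetric tensor product of degree at least two. On the positive side, all the projective symmetric tensor products of an almost square space have the symmetric strong diameter two property.
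\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space. Say that a sequence $\{y_n\}$ in the unit ball $B_X$ is \emph{square} for a unit vector $x$ if $\|y_n\|\to1$ and $\|x\pm y_n\|\to1$. In the terminology of Abrahamsen, Langemets and Lima \cite{all}, the space $X$ is
\begin{enumerate}
\item \emph{locally almost square} (LASQ) if every unit vector has a square sequence;
\item \emph{weakly almost square} (WASQ) if every unit vector has a weakly null square sequence;
\item \emph{almost square} (ASQ) if every finite set of unit vectors has a common square sequence.
\end{enumerate}
One has (3)$\Rightarrow$(2)$\Rightarrow$(1) by \cite{all}. Almost squareness also implies the symmetric strong diameter two property (SSD2P) of \cite{anp}. This in turn implies the strong diameter two property (SD2P), which asks that all convex combinations of slices of $B_X$ have diameter two.

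These properties behave well under full tensor products. One ASQ factor makes an injective tensor product ASQ \cite{llr}. Rueda Zoca proved that two ASQ factors make a projective tensor product ASQ \cite[Theorem 2.1]{rz}, and Langemets obtained the same result for the SSD2P \cite{lan}. By contrast, the Daugavet property has recently been shown not to pass to either tensor product \cite{ham}.

For the projective symmetric tensor product $\spt NX$, the literature provides sufficient conditions for diameter two properties \cite{ab,blr,rz} and for the Daugavet property \cite{dmp,mr}. In particular, Becerra Guerrero, L\'opez-P\'erez and Rueda Zoca showed that $\spt NX$ has the SD2P when $X$ is ASQ \cite[Theorem 3.3]{blr}. They asked whether it must be ASQ \cite[Question 4.3]{blr}. The question is raised again in \cite[Remark 2.4]{rz}, where a positive answer is stated for $N=2$.

We show that the answer is negative for every $N\geq2$, including $N=2$ (see Remark~\ref{rem:two}). In fact there is no relation at all between different degrees. By Theorem~\ref{thm:main}, the set
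\[
\{N\in\N:\spt NX\text{ is ASQ}\}
\]
can be any subset of $\N$, and the same holds for WASQ and LASQ. As $\spt1X=X$, this also disposes of the converse of the question.

The failure is not confined to specially built norms. Theorem~\ref{thm:convex} shows that if $X$ is isomorphic to a complemented subspace of a $p$-convex Banach lattice and $2\leq N<p$, then \emph{every} tensor $x^N$ with $\|x\|=1$ is a strongly extreme point of the unit ball of $\spt NX$. So $c_0$, the model ASQ space, is a counterexample under each of its equivalent ASQ norms. Theorem~\ref{thm:ssd2p} describes what does survive: the symmetric tensor products of an ASQ space always have the SSD2P. Section~\ref{sec:app} contains consequences and shows that the exponent in Theorem~\ref{thm:convex} cannot be lowered.

The proofs rest on the following observation. To perturb $x^N$ inside the unit ball, one needs a random vector $y$ with $x+y\in B_X$ whose moments of order at most $N$ almost vanish. Over the reals, nonnegative polynomials then force $y$ to be \emph{sparse}: each coordinate is rarely large. The problem becomes whether a bounded polynomial of degree at most $N$ can detect a sparse random vector. For disjointly supported vectors this goes back to Pe\l czy\'nski \cite{pel}, but here the supports may overlap arbitrarily. We deal with overlaps by a device from query complexity. Anshu, Ben-David and Kundu \cite{abk} bounded fractional block sensitivity by composing with a Chebyshev polynomial and then using the Markov inequality argument of Nisan and Szegedy \cite{ns}. Lemma~\ref{lem:sparse} adapts their idea to vector values, with a growth condition in place of boundedness. The Rademacher averages in Lemma~\ref{lem:block} are those used for tensor diagonals in \cite[Section 2.5]{rya} and in \cite{rz}.

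\medskip
\textbf{Notation:} Scalars are real, except in Remark~\ref{rem:complex}. The unit sphere of $X$ is $S_X$. We write $\mathcal P(^NX)$ for the space of continuous $N$-homogeneous polynomials on $X$, and $\check P$ for the symmetric $N$-linear form of $P\in\mathcal P(^NX)$. By polarisation, $\|\check P\|\leq e^N\|P\|$. We use two facts about $\spt NX$ (see \cite{flo}): its dual is $\mathcal P(^NX)$, with $\langle P,x^N\rangle=P(x)$, and its unit ball is the closed convex hull of $\{\pm x^N:x\in B_X\}$.

We denote by $\cQ_M(X)$ the set of homogeneous polynomials on $X$ of norm at most one and degree between $1$ and $M$. They are all $L_M$-Lipschitz on $2B_X$, for a constant $L_M$ depending only on $M$.

A point $z\in S_X$ is \emph{strongly extreme} if $\|u_n\|\to0$ whenever $\limsup_n\|z\pm u_n\|\leq1$. If $B_X$ has such a point, then $X$ is not LASQ. The space $X$ has the \emph{SSD2P} if, given slices $S_1,\dots,S_n$ of $B_X$ and $\eps>0$, one can find $z_i\in S_i$ and a vector $u$ with $\|u\|>1-\eps$ and $z_i\pm u\in S_i$ for all $i$.

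A Banach lattice is \emph{$p$-convex} with constant $C$ if $\|(\sum|g_j|^p)^{1/p}\|\leq C(\sum\|g_j\|^p)^{1/p}$ for all finite families. Such a lattice has an equivalent lattice norm for which $C=1$, and it is then $q$-convex with constant one for $1\leq q\leq p$ \cite[Section 1.d]{lt}.

\section{Main results}

We start with the theorem that settles the question in all degrees at once.

\begin{theorem}\label{thm:main}
For every $S\subseteq\N$ there is a Banach space $X$, isomorphic to a subspace of $c_0$ and with an unconditional basis, such that:
\begin{enumerate}
\item if $N\in S$, then $\spt NX$ is ASQ;
\item if $N\notin S$, then the unit ball of $\spt NX$ has a strongly extreme point, so $\spt NX$ is not LASQ.
\end{enumerate}
\end{theorem}

The proof requires three lemmas. The first one turns a perturbation of $x^M$ into a family of perturbations of $x$ with small moments.

\begin{lemma}\label{lem:moments}
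For every $M\in\N$ there is a constant $C_M$ with the following property. Let $X$ be a Banach space, and let $x\in S_X$ and $x^*\in S_{X^*}$ satisfy $x^*(x)=1$. Let $\eps>0$ and let $u\in\spt MX$ satisfy $\|x^M\pm u\|\leq1+\eps$. Then there are $y_1,\dots,y_k\in X$ with $x+y_j\in B_X$ and $\avg|x^*(y_j)|\leq2\eps$ such that
\begin{align}
\Big|\avg Q(y_j)\Big|&\leq C_M\,\eps\qquad\text{for every }Q\in\cQ_M(X),\label{eq:signed}\\
\|u\|&\leq C_M\Big(\eps+\sup_{Q\in\cQ_M(X)}\avg|Q(y_j)|\Big).\label{eq:absolute}
\end{align}
\end{lemma}

\begin{proof}
Each of the tensors $x^M+u$ and $x^M-u$ lies within $2\eps$ of an arithmetic mean of tensors $\pm v^M$ with $v\in B_X$. By repeating terms we may assume that both means have the same length. Taking their half-sum and half-difference, we obtain $v_j\in B_X$ and signs $\theta_j,\eta_j$ with
\[
\Big\|x^M-\avg\theta_jv_j^M\Big\|\leq2\eps,\qquad\Big\|u-\avg\eta_j\theta_jv_j^M\Big\|\leq2\eps.
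\]
Replacing $(v_j,\theta_j)$ by $(-v_j,(-1)^M\theta_j)$ where necessary, we may assume that $t_j:=x^*(v_j)\geq0$. Testing against $(x^*)^M$ gives $\avg(1-\theta_jt_j^M)\leq2\eps$. Hence the proportion of indices with $\theta_j=-1$ is at most $2\eps$. For those indices we replace $(v_j,\theta_j)$ by $(x,1)$. After this change,
\begin{equation}\label{eq:means}
\begin{gathered}
\Big\|x^M-\avg v_j^M\Big\|\leq6\eps,\qquad\Big\|u-\avg\eta_jv_j^M\Big\|\leq6\eps,\\
\avg(1-t_j)\leq2\eps.
\end{gathered}
\end{equation}
Put $y_j:=v_j-x$, so that $|x^*(y_j)|=1-t_j$.

Let $Q\in\cQ_M(X)$ have degree $m$, and define $R\in\mathcal P(^MX)$ by
\[
R(v):=x^*(v)^{M-m}\,Q(v-x^*(v)x).
\]
Then $\|R\|\leq2^M$ and $R(x)=0$, so $|\avg R(v_j)|\leq6\cdot2^M\eps$ by \eqref{eq:means}. Moreover $|R(v_j)-Q(y_j)|\leq(M2^M+L_M)(1-t_j)$. This proves \eqref{eq:signed}.

Now let $P\in\mathcal P(^MX)$ have norm one, and put $P_0:=P-P(x)(x^*)^M$. The hypothesis on $u$ gives $|\langle(x^*)^M,u\rangle|\leq\eps$. Since $\|P_0\|\leq2$, it follows from \eqref{eq:means} that
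\[
|\langle P,u\rangle|\leq13\eps+\avg|P_0(x+y_j)|.
\]
As $P_0(x)=0$, we can write $P_0(x+y)=\sum_{m=1}^MQ_m(y)$, where $Q_m$ is $m$-homogeneous and $\|Q_m\|\leq2\binom Mme^M$. This proves \eqref{eq:absolute}.
\end{proof}

The second lemma says that polynomials of low degree cannot detect a sparse family of vectors, however their supports overlap.

\begin{lemma}\label{lem:sparse}
Let $Z$ be a Banach space, $M\in\N$, $M<p<\infty$ and $\rho>0$. Assume that a space $C(K)$ is identified with a linear subspace of $Z$ (the norms need not agree). Let $f_1,\dots,f_k,w_1,\dots,w_k\in C(K)$ satisfy:
\begin{enumerate}[(i)]
\item $0\leq w_j\leq1$ and $w_jf_j=f_j$ for every $j$, and $\sum_{j=1}^kw_j\leq\rho k$;
\item $\|g\sum_{j\in J}f_j\|_Z\leq|J|^{1/p}$ whenever $J\subseteq\{1,\dots,k\}$, $g\in C(K)$ and $|g|\sum_{j\in J}w_j\leq1$.
\end{enumerate}
Then
\[
\avg|Q(f_j)|\leq144M^2\rho^{1-M/p}\qquad\text{for every }Q\in\cQ_M(Z).
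\]
\end{lemma}

\begin{proof}
Put $\ell:=\rho k$ and $\beta:=M/p\in(0,1)$. If $\ell<1$, then (i) forces every $f_j$ to vanish. So assume that $\ell\geq1$. Let $r:=\lceil\pi\sqrt\ell/2\rceil\leq3\sqrt\ell$ and
\[
\kappa:=1-\cos\frac\pi r\leq\frac{\pi^2}{2r^2}\leq\frac2\ell.
\]
If $T_r$ is the Chebyshev polynomial of degree $r$, then
\[
h(s):=\frac{1-T_r(1-\kappa s)}{2s}
\]
is a polynomial of degree $r-1$. It satisfies $h(1)=1$ and $0\leq sh(s)\leq1$ on $[0,\ell]$. Define a polynomial map $\Phi\colon\R^k\to Z$ of degree at most $r$ by
\[
\Phi(t):=h\Big(\sum_{j=1}^kt_jw_j\Big)\sum_{j=1}^kt_jf_j.
\]
Clearly $\Phi(0)=0$. Since $w_j=1$ wherever $f_j\neq0$, we have $\Phi(e_j)=f_j$. By (ii), $\|\Phi(\mathbf 1_J)\|\leq|J|^{1/p}$ for every set $J$.

Fix $Q\in\cQ_M(Z)$ and let $I:=\{j:Q(f_j)>0\}$. For $s\in[0,1]$, let $J_s$ be the random subset of $I$ that contains each element independently with probability $s$. Set
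\[
G(s):=\E\,Q(\Phi(\mathbf 1_{J_s}))=\sum_{J\subseteq I}s^{|J|}(1-s)^{|I|-|J|}Q(\Phi(\mathbf 1_J)).
\]
The polynomial $Q\circ\Phi$ has degree at most $\nu:=Mr$. A monomial in $i$ distinct variables has expectation $s^i$ or $0$ at $\mathbf 1_{J_s}$. Therefore $G$ is a polynomial of degree at most $\nu$. We also have
\[
G(0)=0,\qquad G'(0)=\sum_{j\in I}Q(f_j),\qquad|G(s)|\leq\E|J_s|^\beta\leq(ks)^\beta,
\]
where the last step is Jensen's inequality.

Consider the polynomial $R(s):=G(s)/s$, and write $\|R\|$ for its supremum norm on $[0,1]$. On $[1/(4\nu^2),1]$ we have $|R|\leq k^\beta(4\nu^2)^{1-\beta}$. Markov's inequality $\|R'\|\leq2\nu^2\|R\|$ shows that $R$ varies by at most $\|R\|/2$ on $[0,1/(4\nu^2)]$. Thus $\|R\|\leq k^\beta(4\nu^2)^{1-\beta}+\|R\|/2$. Since $4\nu^2\leq36M^2\rho k$, we conclude that
\[
\sum_{j\in I}Q(f_j)=R(0)\leq2k^\beta(4\nu^2)^{1-\beta}\leq72M^2k\rho^{1-\beta}.
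\]
Adding the same estimate for $-Q$ finishes the proof.
\end{proof}

Next we introduce finite-dimensional spaces in which exactly one moment of a sparse family survives. Given $N\geq2$, fix $\tau>0$ so small that the numbers defined by
\[
\frac1{p_1}=\frac1N+\tau,\quad\frac1{p_2}=\frac1N-\tau,\quad\frac1{q_1}=\frac1N-(N-1)\tau,\quad\frac1{q_2}=\frac1N+(N-1)\tau
\]
all lie in $(N-\frac12,N+\frac12)$. For $n\in\N$ let $\Omega:=\{1,\dots,n\}^2$. Regard $E:=\ell_{p_1}^n(\ell_{p_2}^n)$ and $F:=\ell_{q_1}^n(\ell_{q_2}^n)$ as spaces of functions on $\Omega$, and put
\[
G_{N,n}:=E\oplus_\infty F.
\]
This lattice is $(N-\frac12)$-convex with constant one, and
\begin{equation}\label{eq:compare}
\|a\|_{N+1}\leq\|a\|_E\leq\|a\|_{3/2},\qquad\|b\|_F\leq\|b\|_{3/2}.
\end{equation}
We write $\mathbf a_\omega:=(e_\omega,0)$ and $\mathbf b_\omega:=(0,e_\omega)$ for $\omega\in\Omega$.

\begin{lemma}\label{lem:block}
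Let $N\geq2$. There is $\gamma>0$, independent of $n$, with the following property. If $G_{N,n}$ is a $1$-complemented subspace of a Banach space $X$, then there is a norm-one tensor $u_n\in\spt NX$ such that
\[
\|x^N\pm u_n\|\leq1+(3e)^Nn^{-\gamma}
\]
for every $x\in X$ that satisfies $x,\,x+\mathbf a_\omega\pm\mathbf b_\omega\in B_X$ for all $\omega\in\Omega$.
\end{lemma}

\begin{proof}
Let $r,s\geq0$ be integers with $1\leq m:=r+s\leq N$ and $(r,s)\neq(N-1,1)$. Then
\[
\min_{i=1,2}\Big(\frac r{p_i}+\frac s{q_i}\Big)=\frac mN-\tau|r-(N-1)s|<1.
\]
Choose $\gamma>0$ such that this minimum is at most $1-\gamma$ for all such pairs. We claim that every $m$-linear form $B$ on $E^r\times F^s$ satisfies
\begin{equation}\label{eq:diagonal}
\Big|\frac1{n^2}\sum_{\omega\in\Omega}B(e_\omega,\dots,e_\omega)\Big|\leq\|B\|\,n^{-\gamma}.
\end{equation}
Let $i$ attain the minimum. Partition $\Omega$ into $n$ lines, along each of which only the $i$-th index varies. On such a line $\Lambda$, take independent uniformly distributed $\sigma^1,\dots,\sigma^{m-1}\in\{-1,1\}^\Lambda$. Let $\sigma^m$ be their pointwise product, which is the constant $1$ if $m=1$. Then
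\[
\sum_{\omega\in\Lambda}B(e_\omega,\dots,e_\omega)=\E\,B\Big(\sum_{\omega\in\Lambda}\sigma^1_\omega e_\omega,\dots,\sum_{\omega\in\Lambda}\sigma^m_\omega e_\omega\Big).
\]
The right-hand side has modulus at most $\|B\|n^{r/p_i+s/q_i}\leq\|B\|n^{1-\gamma}$. Summing over the lines proves \eqref{eq:diagonal}.

By polarisation there is a symmetric tensor $v$ such that
\[
\langle P,v\rangle=\frac N{n^2}\sum_{\omega\in\Omega}\check P(\mathbf a_\omega,\dots,\mathbf a_\omega,\mathbf b_\omega)\qquad(P\in\mathcal P(^NX)).
\]
We have $(N-1)/p_i+1/q_i=1$ for $i=1,2$. Two applications of H\"older's inequality show that $(a,b)\mapsto\sum_\omega a_\omega^{N-1}b_\omega$ has norm at most one on $G_{N,n}$. Composed with a contractive projection from $X$, this polynomial takes the value $1$ at $v$. Hence $\|v\|\geq1$.

Let $x$ be as in the statement, let $\eta=\pm1$, and let $P\in\mathcal P(^NX)$ have norm one. Expand
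\[
\frac1{n^2}\sum_{\omega\in\Omega}P(x+\mathbf a_\omega+\eta\mathbf b_\omega)\leq1
\]
by the multinomial theorem, and sort the terms by their degrees $(r,s)$ in $(\mathbf a_\omega,\mathbf b_\omega)$. The pair $(0,0)$ contributes $P(x)$, and the pair $(N-1,1)$ contributes $\eta\langle P,v\rangle$. By \eqref{eq:diagonal}, the other pairs contribute at most $3^Ne^Nn^{-\gamma}$ in modulus altogether. Thus $\|x^N\pm v\|\leq1+(3e)^Nn^{-\gamma}$. By convexity, $u_n:=v/\|v\|$ satisfies the same estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the space.} For $N\geq2$ let
\[
D_{N,n}:=\Big\{(a,b)\in G_{N,n}:|b_\omega|\leq a_\omega\text{ for all }\omega,\ \sum_\omega a_\omega\leq1\Big\}.
\]
This is a convex subset of the unit ball of $G_{N,n}$ which contains $0$ and all the vectors $\mathbf a_\omega\pm\mathbf b_\omega$. It is not symmetric, and this will be essential in Step~3. For $N=1$ let $G_{1,n}:=\R$ and $D_{1,n}:=[-1,1]$. We call $G_{N,n}$ a \emph{block of degree $N$}, and we put
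\[
Z:=\Big(\bigoplus_{N\in S,\ n\in\N}G_{N,n}\Big)_{c_0}.
\]
Let $B_0$ be the set of elements of $B_Z$ with finitely many nonzero components. Let $D$ consist of those elements of $B_0$ whose component in each $G_{N,n}$ belongs to $D_{N,n}$. In $\R\oplus Z$ consider the convex set
\[
A:=\{(t,\,td+(1-t)z):0\leq t\leq1,\ d\in D,\ z\in B_0\}.
\]

The set $A\cup(-A)$ is also convex. Indeed, a convex combination of its elements has the form $\lambda(1,d)-\mu(1,d')+\nu(0,z)$, with nonnegative coefficients adding up to one. By symmetry we may assume that $t:=\lambda-\mu\geq0$. The combination then equals $(t,td+z')$, where $z'=\mu(d-d')+\nu z\in(1-t)B_0$. So it belongs to $A$.

Let $X$ be $\R\oplus Z$ with the norm whose unit ball is the closure of $A\cup(-A)$. Then
\[
\max\{|t|,\|z\|\}\leq\|(t,z)\|\leq|t|+\|z\|.
\]
Hence $Z$, and each block, is a $1$-complemented subspace of $X$. Being isomorphic to a $c_0$-sum of finite-dimensional lattices, $X$ has an unconditional basis and embeds isomorphically into $c_0$.

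Put $x_0:=(1,0)$ and $x^*(t,z):=t$. We have
\begin{equation}\label{eq:face}
\operatorname{dist}(v,\{1\}\times D)\leq3(1-x^*(v))\qquad(v\in B_X).
\end{equation}
For $v=(t,td+(1-t)z)\in A$ this follows by comparing $v$ with $(1,d)$. For $v\in-A$ it follows from $\|v-x_0\|\leq2$. The general case follows by density.

\medskip
\emph{Step 2: the degrees in $S$.} Let $N\in S$ and $x=(t,td+(1-t)z)\in A$. For $n$ large, both $d$ and $z$ vanish on $G_{N,n}$. For such $n$ and every $y\in D_{N,n}$,
\[
x+y=\big(t,\ t(d+y)+(1-t)(z+y)\big)\in A.
\]
If $N\geq2$, let $u_n$ be the tensor given by Lemma~\ref{lem:block}. If $N=1$, let $u_n$ be a unit vector of $G_{1,n}$. In both cases $\|u_n\|=1$, the sequence $\{u_n\}$ does not depend on $x$, and
\begin{equation}\label{eq:square}
\limsup_n\|\xi\pm u_n\|\leq1
\end{equation}
holds for $\xi=x^N$.

The set of tensors $\xi$ satisfying \eqref{eq:square} is closed, convex and symmetric. Since $(-x)^N=\pm x^N$ and $A\cup(-A)$ is dense in $B_X$, this set contains the unit ball of $\spt NX$. If $\|\xi\|=1$, then $\|\xi+u_n\|+\|\xi-u_n\|\geq2$, so $\|\xi\pm u_n\|\to1$. Thus $\spt NX$ is ASQ.

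\medskip
\emph{Step 3: the degrees outside $S$.} Let $M\notin S$. We prove that $x_0^M$ is strongly extreme. Suppose that $\|x_0^M\pm u\|\leq1+\eps$, and take $y_1,\dots,y_k$ from Lemma~\ref{lem:moments}. By \eqref{eq:face} there are $d_j\in D$ with $\|y_j-(0,d_j)\|\leq3|x^*(y_j)|+\eps$. The mean of these distances is at most $7\eps$.

Every member of $\cQ_M(Z)$ extends to a member of $\cQ_M(X)$, and all these polynomials are $L_M$-Lipschitz on $2B_X$. Therefore \eqref{eq:signed} and \eqref{eq:absolute} give a constant $C$, depending only on $M$, such that
\begin{align}
\Big|\avg Q(d_j)\Big|&\leq C\eps\qquad(Q\in\cQ_M(Z)),\label{eq:signedZ}\\
\|u\|&\leq C\Big(\eps+\sup_{Q\in\cQ_M(Z)}\avg|Q(d_j)|\Big).\label{eq:absoluteZ}
\end{align}

Fix $\delta\in(0,1)$. We obtain $f_j$ from $d_j$ by erasing the small entries. In a block of degree at least two, we replace the pair $(a_\omega,b_\omega)$ by $(0,0)$ whenever $a_\omega\leq\delta$. In a block of degree one, we replace the entry by $0$ whenever its modulus is at most $\delta$. In the first case the erased parts of $a$ and $b$ have $\ell_1$-norm at most $1$ and supremum norm at most $\delta$. Their $\ell_{3/2}$-norms are then at most $\delta^{1/3}$. By \eqref{eq:compare},
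\begin{equation}\label{eq:erase}
\|d_j-f_j\|\leq\delta^{1/3}.
\end{equation}
Note also that $f_j\in B_Z$.

Put $\rho:=C\eps\delta^{-M}$. Since $M\notin S$, every block is of one of two kinds.
\begin{enumerate}
\item \emph{Low blocks}, of degree $N<M$. Consider the polynomial $\sum_\omega a_\omega^{N+1}$ in the coordinates of the block, or the square of the single coordinate if $N=1$. It belongs to $\cQ_M(Z)$ by \eqref{eq:compare}, and it is nonnegative on $D$ whatever the parity of $N$. Its value at $d_j$ exceeds $\delta^M$ if $f_j$ does not vanish on the block. By \eqref{eq:signedZ}, at most $\rho k$ of the vectors $f_j$ are nonzero on this block.
\item \emph{High blocks}, of degree $N>M$. For each $\omega$, the functional $a_\omega$ belongs to $\cQ_M(Z)$ and is nonnegative on $D$. Its value at $d_j$ exceeds $\delta$ if $f_j$ is nonzero at either of the two coordinates indexed by $\omega$. By \eqref{eq:signedZ}, at most $\rho k$ of the vectors $f_j$ are nonzero at any given coordinate of this block.
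\end{enumerate}

Let $K$ be the finite set of all the coordinates of those blocks on which some $d_j$ is nonzero, so that $C(K)=\R^K\subseteq Z$. Define $w_j\in\R^K$ as follows. On a low block, $w_j$ is constantly $1$ if $f_j$ is nonzero on that block, and constantly $0$ otherwise. On a high block, $w_j$ is the indicator function of the support of $f_j$. We have just checked condition (i) of Lemma~\ref{lem:sparse}.

Let us check (ii) with $p:=M+\frac12$. Suppose that $J\neq\emptyset$ and $|g|\sum_{j\in J}w_j\leq1$. If exactly $s\geq1$ of the vectors $f_j$ with $j\in J$ are nonzero on a low block, then $|g|\leq1/s$ there. So $g\sum_{j\in J}f_j$ has norm at most one on that block. On a high block we have
\[
\Big|g\sum_{j\in J}f_j\Big|=\Big|g\sum_{j\in J}w_jf_j\Big|\leq\max_{j\in J}|f_j|\leq\Big(\sum_{j\in J}|f_j|^p\Big)^{1/p}.
\]
High blocks are $p$-convex with constant one, so this component has norm at most $|J|^{1/p}$. As $Z$ is a $c_0$-sum, (ii) holds.

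Combining Lemma~\ref{lem:sparse} with \eqref{eq:absoluteZ} and \eqref{eq:erase}, we obtain
\[
\|u\|\leq C\Big(\eps+L_M\delta^{1/3}+144M^2\big(C\eps\delta^{-M}\big)^{1/(2M+1)}\Big).
\]
The right-hand side is arbitrarily small if we choose first $\delta$ and then $\eps$ small enough. Hence $x_0^M$ is strongly extreme.
\end{proof}

\begin{remark}\label{rem:two}
If $S=\{1\}$, then $D=B_0$ and the space just constructed is $c_0$ with its usual norm. So $\spt2c_0$ is not ASQ, contrary to Corollary~2.5 of the September 2018 version of \cite{rz}. The identity used there, $2(x^2+y^2)=(x+y)^2+(x-y)^2$, controls $x^2+y^2$. Almost squareness also requires control of $x^2-y^2$. In $\spt2c_0$ we have $\|e_1^2-e_2^2\|=2$, as the norm-one polynomial $x\mapsto x_1^2-x_2^2$ shows. The theorem of \cite{rz} on full projective tensor products is not affected.
\end{remark}

We now turn to an obstruction that does not depend on the norm. In finite-dimensional real spaces, the tensors $\pm x^N$ with $\|x\|=1$ and $N\geq2$ are the extreme points of the unit ball \cite{br,rt}. Under a convexity assumption they are extreme in a uniform way, also in infinite dimensions.

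\begin{theorem}\label{thm:convex}
Let $2\leq N<p<\infty$. Assume that the canonical embedding of $X$ into $X^{**}$ factors through a $p$-convex Banach lattice. Then there are $C,\gamma>0$ such that
\[
\|x^N\pm u\|\leq1+\eps\quad\Longrightarrow\quad\|u\|\leq C\eps^\gamma
\]
for all $x\in S_X$, $u\in\spt NX$ and $0<\eps\leq1$. In particular, no equivalent norm on $X\neq\{0\}$ makes $\spt NX$ LASQ.
\end{theorem}

\begin{proof}
Write the embedding as $VU$, where $U\colon X\to Y$ and $V\colon Y\to X^{**}$. We may assume that the lattice $Y$ is $p$-convex with constant one and that $\|U\|\leq1/2$.

Given $Q\in\cQ_N(X)$, extend $\check Q$ to $X^{**}$ by weak-star continuity, one variable at a time, and compose with $V$. This produces a homogeneous polynomial $\widetilde Q$ on $Y$ with
\[
Q=\widetilde Q\circ U,\qquad\|\widetilde Q\|\leq(e\max\{1,\|V\|\})^N.
\]
Take $y_1,\dots,y_k$ from Lemma~\ref{lem:moments}, with $M=N$, and put $g_j:=Uy_j\in B_Y$. By \eqref{eq:absolute}, it is enough to bound $\avg|Q(g_j)|$ by a multiple of a positive power of $\eps$, uniformly in $Q\in\cQ_N(Y)$.

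Let $\sigma:=(\avg g_j^2)^{1/2}\in Y$, which we may assume to be nonzero. We first show that
\begin{equation}\label{eq:sigma}
\|\sigma\|^2\leq C_N\eps.
\end{equation}
Since $Y$ is $2$-convex with constant one, its $2$-concavification $Y_{(2)}$ is a Banach lattice \cite[Section 1.d]{lt}. Its positive cone is that of $Y$, with operations $g\oplus h=(g^2+h^2)^{1/2}$ and $\lambda\odot g=\sqrt\lambda\,g$, and with norm $\|g\|^2$. Choose a positive norm-one functional $\varphi$ on $Y_{(2)}$ with $\varphi(\sigma)=\|\sigma\|^2$, and put $q(g):=\varphi(|g|)$. Then $0\leq q(g)\leq\|g\|^2$ and $q(\lambda g)=\lambda^2q(g)$. The parallelogram law holds for $q$, because
\[
|g+h|\oplus|g-h|=2\odot(|g|\oplus|h|).
\]
So $q$ is a $2$-homogeneous polynomial, and $q\circ U\in\cQ_N(X)$. Since $\|\sigma\|^2=\avg q(g_j)$, inequality \eqref{eq:sigma} follows from \eqref{eq:signed}.

By Kakutani's theorem, the ideal generated by $\sigma$ can be identified with a space $C(K)$ in such a way that $\sigma$ is the constant function $1$. Then $g_j\in C(K)$ and $\avg g_j^2=1$. For $\lambda>0$ define
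\[
f_j:=\operatorname{sign}(g_j)\,(|g_j|-\lambda)_+,\qquad w_j:=\min\{g_j^2/\lambda^2,1\}.
\]
Condition (i) of Lemma~\ref{lem:sparse} holds with $\rho=\lambda^{-2}$. Condition (ii) follows from $p$-convexity, since $|g|\sum_{j\in J}w_j\leq1$ implies
\[
\Big|g\sum_{j\in J}f_j\Big|\leq\max_{j\in J}|f_j|\leq\Big(\sum_{j\in J}|g_j|^p\Big)^{1/p}.
\]
Moreover $|g_j-f_j|\leq\lambda\sigma$. Consequently, for every $Q\in\cQ_N(Y)$,
\[
\avg|Q(g_j)|\leq L_N\lambda(C_N\eps)^{1/2}+144N^2\lambda^{-2(1-N/p)}.
\]
The choice $\lambda=\eps^{-1/4}$ gives the required estimate. The last assertion holds because the hypothesis on $X$ is invariant under isomorphisms.
\end{proof}

We close the section with a positive result, which strengthens \cite[Theorem 3.3]{blr}. Together with Theorem~\ref{thm:main}, it shows that the first implication in the chain ASQ $\Rightarrow$ SSD2P $\Rightarrow$ SD2P is exactly what can be lost.

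\begin{theorem}\label{thm:ssd2p}
If $X$ is ASQ, then $\spt NX$ has the SSD2P for every $N\in\N$.
\end{theorem}

\begin{proof}
Let $S_1,\dots,S_n$ be slices of the unit ball, where $S_i$ is given by $\langle P_i,\cdot\rangle>1-\alpha_i$ and $\|P_i\|=1$. Choose $x_i\in S_X$ and signs $\theta_i$ with $\theta_iP_i(x_i)>1-\alpha_i$. Let $\eps\in(0,1)$ be so small that $\kappa:=(1+\eps)^{-N}$ satisfies $\kappa\theta_iP_i(x_i)>1-\alpha_i$ for all $i$.

By \cite[Theorem 2.4]{all}, for every finite-dimensional subspace $H$ of $X$ and every $\delta>0$ there is $y\in S_X$ such that $\|x+ty\|$ lies between $(1-\delta)\max\{\|x\|,|t|\}$ and $(1+\delta)\max\{\|x\|,|t|\}$ for all $x\in H$ and $t\in\R$. Iterating, we find a sequence $\{y_j\}$ in $S_X$ with
\[
(1-\eps)\max\{\|x\|,\max_j|t_j|\}\leq\Big\|x+\sum_jt_jy_j\Big\|\leq(1+\eps)\max\{\|x\|,\max_j|t_j|\}
\]
for all $x\in\operatorname{span}\{x_1,\dots,x_n\}$ and all finitely supported $(t_j)$.

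Let $\sigma_1,\dots,\sigma_N$ be independent uniform signs and let $\eta:=\sigma_1\cdots\sigma_N$. For $m\in\N$ put
\[
W_m:=\sum_{j=1}^N\sigma_jy_{m+j},\qquad z_i:=\kappa\theta_i\,\E(x_i+W_m)^N,\qquad u:=\kappa\,\E\,\eta W_m^N.
\]
Terms of degree less than $N$ in the signs are orthogonal to $\eta$. Hence $u=\kappa\,\E\,\eta(x_i+W_m)^N$ for every $i$, and
\[
z_i\pm u=\kappa\theta_i\,\E\,(1\pm\theta_i\eta)(x_i+W_m)^N.
\]
The weights $1\pm\theta_i\eta$ are nonnegative and have mean one, so $\|z_i\pm u\|\leq1$.

The vectors $x_i$ and $y_j$ span a copy of $c_0$, where polynomials are weakly sequentially continuous \cite{pel}. Thus $P_i(x_i+W_m)\to P_i(x_i)$ for each choice of signs. It follows that $z_i\pm u\in S_i$, and hence $z_i\in S_i$, for all $i$ when $m$ is large.

Finally, there are functionals $y_1^*,\dots,y_N^*$ of norm at most $(1-\eps)^{-1}$ which are biorthogonal to $y_{m+1},\dots,y_{m+N}$. The polynomial $y_1^*\cdots y_N^*$ takes the value $\eta$ at $W_m$. Therefore $\|u\|\geq(1-\eps)^N(1+\eps)^{-N}$, which is as close to $1$ as we wish.
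\end{proof}

\begin{remark}\label{rem:complex}
The counterexamples are a real phenomenon. In a complex space, the standard average over roots of unity gives
\[
x^N\pm y^N=\frac1N\sum_{\lambda^N=\pm1}(x+\lambda y)^N.
\]
If $X$ is ASQ and $x_1,\dots,x_n\in S_X$, we can apply the definition to the finitely many vectors $\bar\lambda x_i$ with $\lambda^{2N}=1$. This yields $y\in S_X$ with $\|x_i^N\pm y^N\|\leq(1+\eps)^N$ for all $i$. By convexity and density, the complex symmetric tensor products of a complex ASQ space are all ASQ.
\end{remark}

\section{Applications of the main results}\label{sec:app}

We begin with the classical spaces covered by Theorem~\ref{thm:convex}.

\begin{corollary}\label{cor:linfty}
Let $X$ be an $\mathcal L_\infty$-space, for instance $c_0$, a space $C(K)$ or an $L_1$-predual, with any equivalent norm. Then $x^N$ is a strongly extreme point of the unit ball of $\spt NX$ for all $x\in S_X$ and $N\geq2$. In particular, none of these tensor products is LASQ.
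\end{corollary}

\begin{proof}
The bidual of an $\mathcal L_\infty$-space is injective \cite{lr}, so it is isomorphic to a complemented subspace of some $\ell_\infty(\Gamma)$. This lattice is $p$-convex for every $p$, and Theorem~\ref{thm:convex} applies.
\end{proof}

The next example shows that $N$ is the right threshold for the convexity exponent.

\begin{example}\label{ex:sharp}
Let $N\geq2$ and $1\leq p<N$. If $\tau$ is small enough, then the lattice $X:=(\bigoplus_nG_{N,n})_{c_0}$ is $p$-convex. Lemma~\ref{lem:block} applies to every $x\in B_X$ that vanishes on $G_{N,n}$. As in Step~2 of the proof of Theorem~\ref{thm:main}, it follows that $\spt NX$ is ASQ.

For odd $N\geq3$ one can even reach $p=N$, with $X:=(\bigoplus_n\ell_N^n)_{c_0}$. Let $u_n:=\frac1n\sum_{i=1}^ne_i^N$, where $(e_i)$ is the basis of the $n$-th summand. Testing against $\sum_ia_i^N$ shows that $\|u_n\|=1$. If $x\in B_X$ vanishes on that summand, then $\frac1n\sum_i(x\pm e_i)^N$ belongs to the unit ball. As $N$ is odd, this tensor differs from $x^N\pm u_n$ only by terms of degree $m$ in $e_i$ with $1\leq m<N$. These have norm $O(n^{m/N-1})$, by the averaging used for \eqref{eq:diagonal}. Hence $\spt NX$ is ASQ.
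\end{example}

\begin{example}
The same argument shows that the $c_0$-sum of all the blocks $G_{N,n}$, with $N,n\in\N$, has ASQ symmetric tensor products in every degree. Like $c_0$, it is a $c_0$-sum of finite-dimensional spaces with a $1$-unconditional basis. The opposite behaviour of these two spaces is due only to the geometry of the summands.
\end{example}

\begin{example}
Taking $S=\{2,3,\dots\}$ in Theorem~\ref{thm:main}, we get a space $X$ which is not LASQ, although $\spt NX$ is ASQ for all $N\geq2$. Taking $S=\{1,N\}$, we get an ASQ space whose almost squareness is inherited in the degree $N$ and in no other degree greater than one.
\end{example}

Finally, counterexamples exist in every isomorphism class of separable spaces that contains an ASQ space. Recall that ASQ spaces contain $c_0$ \cite{all}.

\begin{corollary}
Let $X$ contain a complemented copy of $c_0$, which is the case if $X$ is separable and contains $c_0$. Then $X$ has an equivalent ASQ norm for which $\spt NX$ fails to be LASQ for every $N\geq2$.
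\end{corollary}

\begin{proof}
The separable case is Sobczyk's theorem. Write $X\cong W\oplus c_0$. Carry out the proof of Theorem~\ref{thm:main} for $S=\{1\}$, with $W$ as an additional summand of the $c_0$-sum $Z$, and require the elements of $D$ to vanish on $W$. Steps~1 and~2 give an ASQ norm on $\R\oplus W\oplus c_0\cong X$. Step~3 is unchanged, since the vectors $d_j$ have no component in $W$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:convex} and Example~\ref{ex:sharp} leave out one case, namely $N$-convex lattices when $N$ is even. Lemma~\ref{lem:sparse} gives no decay at $p=N$, and we have not decided this endpoint.
\end{remark}

\end{document}
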